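\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\n}{\mathfrak n}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{\bf Quasiisometries of products of nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the optimal exponent in product rigidity for nilpotent Lie groups. If the asymptotic cones of the factors are nonabelian and indecomposable, then on a ball of radius $R$ every quasiisometry is within distance $O(R^{1/2+\epsilon})$ of a product map, for every $\epsilon>0$. The earlier bound was $o(R)$. The exponent $1/2$ cannot be lowered, and for Heisenberg groups one can take $\epsilon=0$. The main step is that a Carnot group without abelian factor has no nonconstant path of uniformly biLipschitz homeomorphisms which is H\"older of exponent greater than $1/2$ in the uniform distance.
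\end{abstract}

{\small {\bf Mathematics Subject Classification (2020).} 20F65, 22E25, 53C17, 17B56.}

\section{Introduction}

This paper is about the shape of quasiisometries between products of nilpotent Lie groups. We estimate how strongly one component of such a map can depend on the other factors. No regularity is assumed, and there is no restriction on the step.

All nilpotent Lie groups below are connected and simply connected. They carry left invariant Riemannian metrics unless a Carnot metric is specified, and products carry product metrics. The asymptotic cone of such a group $G$ is a Carnot group $\gr G$. We call a Carnot group \emph{irreducible} if it is nonabelian and is not the direct product of two nontrivial Carnot groups. A map $F$ is an $(L,A)$-\emph{quasiisometric embedding} if
$$L^{-1}d(a,b)-A\le d(F(a),F(b))\le L\,d(a,b)+A$$
for all $a,b$. It is an $(L,A)$-\emph{quasiisometry} if in addition its image is $A$-dense.

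\begin{theorem}\label{thA}
Let $G=G_0\times G_1\times\cdots\times G_p$ and $H=H_0\times H_1\times\cdots\times H_q$ be products of nilpotent Lie groups. Suppose $G_0,H_0$ are abelian (possibly trivial) and all other factors have irreducible asymptotic cones. Let $F=(F_0,\dots,F_q):G\to H$ be an $(L,A)$-quasiisometry. Then $p=q$, and after reordering $H_1,\dots,H_q$ there are quasiisometries $f_i:G_i\to H_i$, $1\le i\le p$, such that for every $\epsilon>0$
$$d\big(F_i(g),f_i(g_i)\big)\le C\,\big(1+d(e,g)\big)^{\frac12+\epsilon}\qquad\text{for all } g=(g_0,\dots,g_p)\in G.$$
Here $C$ depends only on $G,H,L,A,\epsilon$. If $G_i$ is a Heisenberg group, the estimate for $F_i$ holds with $\epsilon=0$.
\end{theorem}

The exponent $1/2$ cannot be lowered. Suppose $G_1$ has step two. Let $z\neq0$ belong to its derived algebra and let $\chi:G_2\to\R$ be a nonzero homomorphism. The automorphism $(g_1,g_2)\mapsto(g_1\exp(\chi(g_2)z),g_2)$ is not within $o(R^{1/2})$ of any product map, because $d(e,\exp(tz))$ is comparable to $\sqrt t$ for large $t$. Similar automorphisms show that $F_0$ can depend linearly on the other factors.

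The closest earlier result is due to Kleiner, M\"uller and Xie \cite{KMX}. They proved that biLipschitz homeomorphisms between products of irreducible Carnot groups split. Applied to asymptotic cones, this gives the estimate of Theorem \ref{thA} with $o(d(e,g))$ on the right. We are not aware of any earlier rate. According to \cite{E}, the classification of nilpotent groups up to quasiisometry has recently been completed. That statement concerns the groups rather than the individual maps, and we do not use it.

Theorem \ref{thA} follows from a result about a single group: a chain of uniform quasiisometries cannot move points quickly.

\begin{theorem}\label{thB}
Let $G,H$ be nilpotent Lie groups of the same dimension, and suppose $\gr G$ has no nontrivial abelian direct factor. Let $F_0,\dots,F_n:G\to H$ be $(L,A)$-quasiisometric embeddings with $\sup_g d(F_k(g),F_{k+1}(g))\le A$ for $0\le k<n$. Then for every $\epsilon>0$
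$$\sup_g d(F_0(g),F_n(g))\le C\,n^{\frac12+\epsilon},$$
where $C=C(G,H,L,A,\epsilon)$. If $G$ is a Heisenberg group, one can take $\epsilon=0$.
\end{theorem}

It also applies when the other factor is not nilpotent.

\begin{corollary}\label{cor}
Let $G$ be as in Theorem \ref{thB}, let $X$ be a symmetric space of noncompact type, and fix $x_0\in X$. For every self quasiisometry $F$ of $G\times X$ there are self quasiisometries $f$ of $G$ and $h$ of $X$ such that, for every $\epsilon>0$ and some $C$,
$$d\big(F(g,x),(f(g),h(x))\big)\le C\,(1+d(x_0,x))^{\frac12+\epsilon}\qquad\text{for all }(g,x).$$
\end{corollary}

Behind these results is a statement about Carnot groups. Let $N$ be a Carnot group with a Carnot metric. An \emph{$\alpha$-isotopy} of $N$ is a family $(f_t)_{t\in[0,1]}$ of uniformly biLipschitz homeomorphisms of $N$ such that $f_0=\mathrm{id}$ and, for some $C$,
$$d(f_s(g),f_t(g))\le C|s-t|^\alpha\qquad\text{for all } g\in N\text{ and } s,t\in[0,1].$$
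Let $Z_1$ be the intersection of the first layer with the center of the Lie algebra. It is zero exactly when $N$ has no nontrivial abelian direct factor.

\begin{theorem}\label{thC}
If $\alpha>1/2$, every $\alpha$-isotopy of $N$ satisfies $f_t(g)\in g\exp(Z_1)$ for all $g$ and $t$. In particular, it is constant if $Z_1=0$.
\end{theorem}

For $\alpha=1$ this follows from Pansu's differentiability theorem on $N\times\R$. For $\alpha=1/2$ it fails, as the flow of any nonzero compactly supported contact vector field on a Heisenberg group shows. In between there is no derivative in $t$. One also cannot expect the maps $f_t$ to have a special form: biLipschitz maps of Heisenberg groups need not even preserve vertical lines \cite{X1}.

We show instead that certain integrals of minors of the Pansu differential change by only $O(\rho^2)$ when the map is moved by $\rho$. They are therefore constant in $t$. This confines the differential to an algebraic group, which turns out to be virtually unipotent, and an induction on the dimension of the first layer finishes the proof. The use of weights of cohomology classes to restrict H\"older exponents goes back to Gromov \cite{G}; see also Z\"ust \cite{Z}. The smoothing procedure and the weight estimates for smoothed maps are those of \cite{KMX}. We do not know whether $\epsilon$ can be removed for all groups.

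Section \ref{s2} contains background material. Section \ref{s3} proves the algebraic statement and Section \ref{s4} the quadratic estimate. Theorem \ref{thC} is proved in Section \ref{s5}, and the results on quasiisometries in Section \ref{s6}.

\section{Preliminaries}\label{s2}

We fix notation for Carnot groups (Subsection \ref{s2.1}) and their cohomology (Subsection \ref{s2.2}), state the theorems that we quote (Subsection \ref{s2.3}), and explain how to pass to quotients (Subsection \ref{s2.4}).

\subsection{Carnot groups and asymptotic cones}\label{s2.1}

Let $N$ be a Carnot group with Lie algebra $\n=V_1\oplus\cdots\oplus V_s$, so that $[V_1,V_j]=V_{j+1}$. Its \emph{rank} is $\dim V_1$, and we put $\nu=\sum_j j\dim V_j$. The dilations of $\n$ and $N$ are denoted by $\delta_r$, and $\pi_1:N\to V_1$ is the homomorphism given by the first layer component of $\log$. An inner product on $V_1$ determines a Carnot metric $d$, and $d(e,\exp\sum_j v_j)$ is comparable to $\sum_j|v_j|^{1/j}$ for $v_j\in V_j$.

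A subspace $W\subset V_1$ generates a Carnot subgroup $N_W$ with first layer $W$. By the comparison above, the restriction of $d$ to $N_W$ is biLipschitz equivalent to a Carnot metric on $N_W$.

By Pansu \cite{P1}, every asymptotic cone of a nilpotent Lie group $G$ is isometric to $\gr G$ with a Carnot metric, and $\dim\gr G=\dim G$. A biLipschitz embedding between Carnot groups of the same dimension is onto, since its image is closed, and is open by invariance of domain.

It follows that a quasiisometric embedding $f$ between nilpotent Lie groups of the same dimension is a quasiisometry. Otherwise there are points $y_j$ at distance $R_j\to\infty$ from the image. Choose $x_j$ with $d(f(x_j),y_j)\le 2R_j$. Rescaling by $R_j$ at the base points $x_j$ and $f(x_j)$ gives a biLipschitz embedding of cones that is not onto.

\subsection{Weights and cohomology}\label{s2.2}

We identify $\Lambda\n^*$ with the left invariant forms on $N$. Elements of $V_j^*$ have \emph{weight} $j$, and weights add under the wedge product. The differential of $\Lambda\n^*$ preserves weight, so the cohomology $H^*(\n)$ is graded by both degree and weight. The volume form has weight $\nu$. A smooth form on $N$ has \emph{weight at least $w$} if it is a combination, with smooth coefficients, of left invariant forms of weight at least $w$.

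The elements of $V_1^*$ are closed. Put
$$\mathcal D=V_1^*\wedge H^*(\n),\qquad \mathcal S=\{b\in H^*(\n):\ \xi\wedge b=0\text{ for all }\xi\in V_1^*\}.$$
Both subspaces are spanned by homogeneous classes. Since $\n$ is unimodular, the pairing of $H^*(\n)$ with itself given by the top degree part of the product is nondegenerate. For this pairing $\mathcal S$ and $\mathcal D$ are the annihilators of each other.

\subsection{Differentiability and rigidity theorems}\label{s2.3}

For a map $f$ between Carnot groups write
$$f^{g,r}(k)=\delta_{1/r}\big(f(g)^{-1}f(g\,\delta_rk)\big).$$

\begin{theorem}[Pansu \cite{P2}]\label{pansu}
If $f$ is Lipschitz, then for a.e.\ $g$ the maps $f^{g,r}$ converge locally uniformly, as $r\to0$, to a graded homomorphism $df(g)$.
\end{theorem}

We also regard $df(g)$ as a map of Lie algebras. If $f$ is a biLipschitz homeomorphism, then $df(g)$ is an isomorphism and $df^{-1}(f(g))=df(g)^{-1}$. We use the standard fact that a Lipschitz map with $\|df|_{V_1}\|\le1$ a.e.\ is $1$-Lipschitz.

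\begin{theorem}[Le Donne--Ottazzi \cite{LO}]\label{isom}
Every isometry of a Carnot group onto itself is an automorphism followed by a left translation.
\end{theorem}

\begin{theorem}[Kleiner--M\"uller--Xie \cite{KMX}]\label{kmx}
Let $f:N_1\times\cdots\times N_p\to N_1'\times\cdots\times N_q'$ be a biLipschitz homeomorphism between products of irreducible Carnot groups. Then $p=q$, and after reordering the factors $f$ is a product of maps $N_i\to N_i'$.
\end{theorem}

\subsection{Passing to a quotient}\label{s2.4}

The next lemma combines the usual passage from an invariant subspace of the Pansu differential to an invariant foliation (see \cite{X2}) with Mautner's argument.

\begin{lemma}\label{descent}
Let $f:N\to N'$ be a biLipschitz homeomorphism of Carnot groups, and let $W\subset V_1$, $W'\subset V_1'$ be subspaces with $df(W)=W'$ a.e. Let $P:N\to\bar N$ and $P':N'\to\bar N'$ be the quotients by the ideals generated by $W$ and $W'$. Then $P'\circ f=\bar f\circ P$ for a homeomorphism $\bar f$. For the quotient metrics, $\bar f$ is biLipschitz with the same constant as $f$.
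\end{lemma}

\begin{proof}
Put $u=P'\circ f$. Let $\mathfrak z$ be the Lie algebra of the closed subgroup $\{k: u(gk)=u(g)\text{ for all }g\}$. For $w\in W$, the Lipschitz map $u$ has derivative zero in the direction $w$ a.e. By Fubini's theorem it is constant on a.e.\ line $g\exp(\R w)$, and by continuity on every such line. So $W\subset\mathfrak z$.

We claim that $\mathfrak z$ is an ideal. Let $\mathfrak i$ be the largest ideal contained in $\mathfrak z$, and suppose $\mathfrak i\ne\mathfrak z$. Choose $w\in\mathfrak z\setminus\mathfrak i$ whose image lies in the earliest possible term of the upper central series of $\n/\mathfrak i$. This image is not central, since otherwise $\mathfrak i+\R w$ would be an ideal. So there are $a\in\n$ and $k\ge1$ with $b=(\ad w)^ka\notin\mathfrak i$ and $[w,b]\in\mathfrak i$. For $s\in\R$, in the group $N/\exp\mathfrak i$ we have
$$\exp(tw)\exp(st^{-k}a)\exp(-tw)\longrightarrow\exp(sb/k!)\qquad(t\to\infty).$$
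On the other hand,
$$u\big(g\exp(tw)\exp(st^{-k}a)\exp(-tw)\big)=u\big(g\exp(tw)\exp(st^{-k}a)\big),$$
and the distance from this point to $u(g\exp(tw))=u(g)$ tends to $0$. As $u$ factors through $N/\exp\mathfrak i$, we get $b\in\mathfrak z$. This contradicts the choice of $w$.

Thus $f$ maps fibers of $P$ into fibers of $P'$, and the same argument applies to $f^{-1}$. The distance between two fibers is the quotient distance, which gives the last assertion.
\end{proof}

\section{Automorphisms acting on cohomology}\label{s3}

Let $K$ be the group of graded automorphisms of $\n$ that act trivially on $H^*(\n)/\mathcal D$. The goal of this Section is the following.

\begin{proposition}\label{alg}
Suppose $\n\ne0$ and $Z_1=0$. Then there is a $K$-invariant subspace $W\subsetneq V_1$ such that $K$ acts on $V_1/W$ through a finite group.
\end{proposition}

\subsection{Contraction with a central element}

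Contraction $\iota_z$ with a central element $z$ acts on Lie algebra cohomology. This operation was studied by Cairns and Jessup \cite{CJ}. We need to know that it is nonzero in one situation.

\begin{lemma}\label{central}
Let $\mathfrak m$ be a finite dimensional complex Lie algebra, $z$ a central element, and $\theta\in\mathfrak m^*$ with $\theta(z)=1$. Suppose $d\theta=\sum_i p_i\wedge q_i$, where the $p_i,q_i$ are closed $1$-forms vanishing on $z$. Then there is a closed form $\psi$ such that $\iota_z\psi$ is not exact.
\end{lemma}

\begin{proof}
Let $B=\Lambda(\mathfrak m/\C z)^*$, so that $\Lambda\mathfrak m^*=B\oplus(\theta\wedge B)$. Let $M\ne0$ be the cohomology of $B$. Multiplication by $\omega=d\theta$ is a nilpotent operator on $M$.

We claim that $\ker\omega\not\subset\omega M$. Otherwise all Jordan blocks of $\omega$ have size at least $2$. Then $M/\omega^2M$ is a free module of some rank $l>0$ over $\C[t]/(t^2)$, where $t$ acts as $\omega$. Multiplication by $p_i$ and by $q_i$ are endomorphisms of this module, and $\omega=\frac12\sum_i(p_iq_i-q_ip_i)$. Hence the trace of $\omega$ over $\C[t]/(t^2)$ is zero. But this trace is $lt$, a contradiction.

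So there are $b,b'\in B$ with $db=0$, $\omega\wedge b=db'$ and $[b]\notin\omega M$. The form $\psi=\theta\wedge b-b'$ is closed and $\iota_z\psi=b$. Suppose
$$b=d(b_1+\theta\wedge b_2)=db_1+\omega\wedge b_2-\theta\wedge db_2$$
with $b_1,b_2\in B$. Then $db_2=0$ and $[b]=\omega[b_2]$, which is false.
\end{proof}

\subsection{Proof of Proposition \ref{alg}}

Let $\mathbf K$ be the complex algebraic group of graded automorphisms of $\n\otimes\C$ acting trivially on $(H^*(\n)/\mathcal D)\otimes\C$.

\begin{lemma}\label{torus}
If $Z_1=0$, then $\mathbf K$ contains no nontrivial algebraic torus.
\end{lemma}

\begin{proof}
In this proof everything is complexified. Suppose $\C^*\subset\mathbf K$. We say that a vector, form or cohomology class has \emph{charge} $c$ if $\lambda\in\C^*$ multiplies it by $\lambda^c$, where $\C^*$ acts on forms by pullback. Write $\n=\n^+\oplus\n^0\oplus\n^-$ according to the sign of the charge. This decomposition is compatible with the layers, and $\n^0$ is a subalgebra. Denote the differential of $\n^0$ by $d_0$, and the charge $c$ part of $H^*(\n)$ by $H_c$.

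By assumption $H^*(\n)=H_0+V_1^*\wedge H^*(\n)$. Iterating this gives
\begin{equation}\label{gen}
H^*(\n)=\Lambda V_1^*\wedge H_0.
\end{equation}
Let $\Omega$ be the wedge product of a basis of $(\n^+)^*$, and let $c$ be its charge. The forms of charge $c$ are exactly the $\Omega\wedge\psi$ with $\psi\in\Lambda(\n^0)^*$. We have $d\Omega=0$, because $d\Omega$ has charge $c$ and $\operatorname{tr}(\ad a|_{\n^+})=0$ for $a\in\n^0$. A monomial of charge $0$ with a factor of negative charge also has a factor of positive charge. Hence
\begin{equation}\label{res}
\Omega\wedge\psi=\Omega\wedge(\psi|_{\n^0})\qquad\text{for every form $\psi$ of charge }0.
\end{equation}
In particular $d(\Omega\wedge\psi)=\pm\Omega\wedge d_0\psi$ for $\psi\in\Lambda(\n^0)^*$. So multiplication by $\Omega$ is an isomorphism from $H^*(\n^0)$ onto $H_c$, and $H_c\ne0$.

By (\ref{gen}) the charge $c$ must occur in $\Lambda V_1^*$, which forces $\n^+\subset V_1$. Reversing the action of $\C^*$ gives $\n^-\subset V_1$. Now (\ref{gen}) yields $H_c=\Omega\wedge H_0$. Together with (\ref{res}), this shows that
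\begin{equation}\label{onto}
\text{the restriction map } H^*(\n)\to H^*(\n^0)\text{ is onto.}
\end{equation}

Since $[\n,\n]\subset\n^0$, a vector of nonzero charge commutes with $\n^0$. Choose such a vector $v\neq0$ in $V_1$. As $Z_1=0$, there is $v'\in V_1$, necessarily of the opposite charge, with $z=[v,v']\ne0$. Then $z\in V_2\subset\n^0$, and $z$ is central in $\n^0$ by the Jacobi identity.

For every form $\psi$, the Lie derivatives $\mathcal L_v\psi$ and $\mathcal L_{v'}\psi$ restrict to zero on $\n^0$. If $\psi$ is closed, Cartan's formulas give
$$\iota_z\psi=\mathcal L_v\iota_{v'}\psi-\iota_{v'}\mathcal L_v\psi=\mathcal L_v\iota_{v'}\psi-\mathcal L_{v'}\iota_v\psi+d\,\iota_{v'}\iota_v\psi.$$
So the restriction of $\iota_z\psi$ to $\n^0$ is exact. By (\ref{onto}), $\iota_z$ is zero on $H^*(\n^0)$.

Finally choose $\theta\in V_2^*$ with $\theta(z)=1$. Then $d_0\theta\in\Lambda^2(V_1\cap\n^0)^*$, and Lemma \ref{central} applied to $\n^0$ gives a contradiction.
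\end{proof}

A connected linear algebraic group without nontrivial tori is unipotent. So the intersection $U$ of $K$ with the identity component of $\mathbf K$ is a normal subgroup of finite index in $K$ consisting of unipotent maps. Let $W$ be the span of the vectors $uv-v$ with $u\in U$ and $v\in V_1$. Kolchin's theorem gives $W\ne V_1$. The subspace $W$ is $K$-invariant since $U$ is normal, and $U$ acts trivially on $V_1/W$. This proves Proposition \ref{alg}. \qed

\section{A quadratic estimate for pullbacks}\label{s4}

In this Section we compare the pullbacks of a closed form under two nearby maps of a Carnot group $N$. For $L\ge1$ and $r>0$, an \emph{$(L,r)$-map} is a Borel map $f:N\to N$ such that $d(f(a),f(b))\le L\,d(a,b)+Lr$ for all $a,b$. For a smooth map $u:N\to N$, let $Du(g):\n\to\n$ be the ordinary differential in the left invariant frame, and put
$$D_ru(g)=\delta_{1/r}\circ Du(g)\circ\delta_r.$$

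\subsection{Smoothing}

We recall the center of mass smoothing used in \cite{KMX}. Let $\mu$ be a compactly supported probability measure on $N$. In exponential coordinates, the $j$-th layer of $\log(y^{-1}x)$ is $x_j-y_j$ plus a polynomial in the lower layers of $x$ and $y$. So the equation $\int\log(y^{-1}x)\,d\mu(x)=0$ has a unique solution $y$, which is a polynomial in finitely many moments of $\mu$. By uniqueness, this \emph{center of mass} commutes with left translations and dilations.

Fix a smooth probability density $\chi$ supported in the open unit ball, with $\chi(k^{-1})=\chi(k)$. For a locally bounded Borel map $f$, let $S_rf(g)$ be the center of mass of the image of $\chi(k)\,dk$ under $k\mapsto f(g\,\delta_rk)$.

\begin{lemma}\label{smooth}
The map $S_rf$ is smooth, and the following hold.

\noindent(1) If $f^j\to f$ locally uniformly, then $S_rf^j\to S_rf$ in $C^1_{loc}$.

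\noindent(2) If $f$ is an $(L,r)$-map, then $d(S_rf,f)\le Cr$ and $\|D_r(S_rf)\|\le C$ everywhere, with $C=C(N,L)$.

\noindent(3) If $f$ is Lipschitz, then $D_r(S_rf)\to df$ a.e.\ as $r\to0$.
\end{lemma}

\begin{proof}
The moments have the form $\int Q(f(h))\,r^{-\nu}\chi(\delta_{1/r}(g^{-1}h))\,dh$ with $Q$ a polynomial, and derivatives in $g$ fall on $\chi$. This gives smoothness and (1). By equivariance,
$$S_1(f^{g,r})(k)=\delta_{1/r}\big(f(g)^{-1}S_rf(g\,\delta_rk)\big),\qquad D_r(S_rf)(g)=D(S_1f^{g,r})(e).$$
For an $(L,r)$-map, $f^{g,r}$ sends the unit ball into the ball of radius $2L$. This bounds the moments and their derivatives at $e$, and (2) follows. The symmetry of $\chi$ gives $\int\log k\;\chi(k)\,dk=0$, so $S_1$ fixes every homomorphism. Now (3) follows from (1) and Theorem \ref{pansu}.
\end{proof}

\subsection{Test forms}

Let $X_1,\dots,X_m$ be a basis of $V_1$, viewed as left invariant vector fields, with dual basis $\xi_1,\dots,\xi_m$ of $V_1^*$. Let $\beta$ be a closed left invariant form of degree $\dim N-k$ and weight $\nu-w$ whose class lies in $\mathcal S$. There are left invariant forms $\beta_i$ of weight $\nu-w+1$ with $d\beta_i=\xi_i\wedge\beta$. For $\varphi\in C_c^\infty(N)$ we correct $\varphi\beta$ in the manner of Rumin \cite{R}, and put
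\begin{equation}\label{eta}
\eta=\varphi\beta-\sum_i(X_i\varphi)\beta_i.
\end{equation}
Then
$$d\eta=\Big(d\varphi-\sum_i(X_i\varphi)\xi_i\Big)\wedge\beta-\sum_i d(X_i\varphi)\wedge\beta_i$$
has weight at least $\nu-w+2$. This gain of $2$ is the source of the exponent $1/2$.

For the rest of this Section, fix such an $\eta$ and a closed smooth $k$-form $\sigma$ of weight at least $w$ whose coefficients in the left invariant frame are bounded. Constants may depend on $N$, $\sigma$ and $\eta$.

\begin{lemma}\label{homotopy}
Let $0<r\le1$, and let $u,v:N\to N$ be smooth maps with $d(u,v)\le Mr$ and $\|D_ru\|,\|D_rv\|\le M$ everywhere. Then
$$\Big|\int_N u^*\sigma\wedge\eta-\int_N v^*\sigma\wedge\eta\Big|\le C(M)\,r^2.$$
\end{lemma}

\begin{proof}
We may assume $k\ge1$. Let $h(t,g)=u(g)\exp\big(t\log(u(g)^{-1}v(g))\big)$ for $t\in[0,1]$. This interpolation commutes with left translations and dilations. After translating and rescaling by $1/r$, it is a fixed smooth function of $t$ and of two maps whose values and first derivatives at the point considered are bounded. So $\delta_{1/r}(\partial_th)$ and $D_r(h(t,\cdot))$ are bounded by a constant depending on $M$.

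Let $e_1,\dots,e_{k-1}$ be unit vectors, each lying in one layer, and let $l$ be the sum of the indices of these layers. Since $\sigma$ has weight at least $w$, the bounds above give
$$|h^*\sigma(\partial_t,e_1,\dots,e_{k-1})|\le Cr^{w-l}.$$
Thus the weight $l$ component of $\kappa=\int_0^1\iota_{\partial_t}h^*\sigma\,dt$ is $O(r^{w-l})$. As $\sigma$ is closed, $v^*\sigma-u^*\sigma=d\kappa$. By Stokes' theorem the difference of the two integrals is $\pm\int\kappa\wedge d\eta$. Only the components of $\kappa$ with $l\le w-2$ contribute to this integral.
\end{proof}

\subsection{The estimate}

Define
$$J_r(f)=\int_N(S_rf)^*\sigma\wedge\eta.$$
For Lipschitz $f$, let $f_P^*\sigma(g)=df(g)^*\sigma(f(g))$ be the Pansu pullback, and define
$$J(f)=\int_N\varphi\;f_P^*\sigma\wedge\beta.$$

\begin{proposition}\label{quad}
For every $L\ge1$ there is a constant $C$ such that the following hold for $0<r\le s\le1$.

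\noindent(1) If $f,f'$ are $(L,r)$-maps with $\sup d(f,f')\le Lr$, then $|J_r(f)-J_r(f')|\le Cr^2$.

\noindent(2) If $f$ is an $(L,r)$-map, then $|J_r(f)-J_s(f)|\le Cs^2$.

\noindent(3) If $f$ is Lipschitz, then $J_r(f)\to J(f)$ as $r\to0$.

\noindent(4) If $f,f'$ are $L$-Lipschitz and $\sup d(f,f')\le s$, then $|J(f)-J(f')|\le Cs^2$.
\end{proposition}

\begin{proof}
Part (1) follows from Lemma \ref{smooth}(2) and Lemma \ref{homotopy}.

An $(L,r)$-map is an $(L,\rho)$-map for all $\rho\ge r$. So the same two lemmas give $|J_\rho(f)-J_{\rho'}(f)|\le C\rho^2$ whenever $\max(r,\rho/2)\le\rho'\le\rho\le 1$. Summing a geometric series proves (2).

For (3), the weight $l$ component of $(S_rf)^*\sigma$ is $O(r^{w-l})$. The terms of $\eta$ containing $\beta_i$ pair with the component $l=w-1$, and so contribute $O(r)$. The term $\varphi\beta$ pairs with the component $l=w$. This component is bounded, and by Lemma \ref{smooth}(3) it converges a.e.\ to the weight $w$ component of $f_P^*\sigma$. Dominated convergence gives (3).

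Letting $r\to0$ in (2) gives $|J(f)-J_s(f)|\le Cs^2$, and likewise for $f'$. Together with (1) this proves (4).
\end{proof}

\section{H\"older isotopies of Carnot groups}\label{s5}

Here we prove Theorem \ref{thC}. Fix $\alpha>1/2$. If $(f_t)$ and $(f_t')$ are $\alpha$-isotopies, then so are $(f_t\circ f_t')$, $(f_t^{-1})$, and the conjugate of $(f_t)$ by a left translation. For the inverse, use the inequality
$$d(f_t^{-1}y,f_s^{-1}y)\le L\,d\big(f_s(f_s^{-1}y),f_t(f_s^{-1}y)\big),$$
where $L$ is the biLipschitz constant.

\subsection{The Pansu differential of an isotopy}

\begin{lemma}\label{inK}
Let $(f_t)$ be an $\alpha$-isotopy. Then for each $t$ we have $df_t\in K$ a.e.
\end{lemma}

\begin{proof}
Let $\sigma$ be a closed left invariant form of degree $k$ and weight $w$, and let $\beta,\varphi$ be as in (\ref{eta}). By Proposition \ref{quad}(4), the function $t\mapsto J(f_t)$ is locally H\"older of exponent $2\alpha>1$, hence constant. Since $f_0=\mathrm{id}$ and $\varphi$ is arbitrary,
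$$\big(df_t(g)^*\sigma-\sigma\big)\wedge\beta=0\qquad\text{for a.e. } g.$$
Let $\sigma$ and $\beta$ run through representatives of homogeneous bases of $H^*(\n)$ and $\mathcal S$. Pairs whose degrees or weights are not complementary pair to zero anyway. So for a.e.\ $g$ every class $df_t(g)^*[\sigma]-[\sigma]$ annihilates $\mathcal S$, and therefore lies in $\mathcal D$.
\end{proof}

\begin{lemma}\label{affine}
Suppose $\n\ne0$ and $Z_1=0$. Let $W$ be as in Proposition \ref{alg}, and let $x:N\to V_1/W$ be the homomorphism induced by $\pi_1$. For every $\alpha$-isotopy there are constants $c_t\in V_1/W$ with $x\circ f_t=x+c_t$.
\end{lemma}

\begin{proof}
Let $\bar N$ be the quotient of $N$ by the ideal generated by $W$. It is a Carnot group with first layer $V_1/W$. Give it the Carnot metric of a $K$-invariant inner product on $V_1/W$. By Lemmas \ref{inK} and \ref{descent}, $f_t$ induces a biLipschitz homeomorphism $\bar f_t$ of $\bar N$.

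By the chain rule and Fubini's theorem, at a.e.\ point $d\bar f_t$ acts on the first layer as an element of $K$, hence orthogonally. So $\bar f_t$ and its inverse are $1$-Lipschitz. Theorem \ref{isom} now gives $x\circ f_t=B_tx+c_t$ with $B_t$ linear. Since $f_t$ is at bounded distance from the identity, $x\circ f_t-x$ is bounded, and so $B_t=\mathrm{id}$.
\end{proof}

\subsection{Motion along horizontal subgroups}

\begin{lemma}\label{curve}
Let $W\subset V_1$ be a subspace and let $\gamma:[0,1]\to N$ be an $\alpha$-H\"older curve with $\pi_1(\gamma(t))-\pi_1(\gamma(0))\in W$ for all $t$. Then $\gamma$ lies in $\gamma(0)N_W$.
\end{lemma}

\begin{proof}
Put $k=\gamma(s)^{-1}\gamma(t)$ and $k'=k\exp(-\pi_1(k))$. Then $\gamma(t)N_W=\gamma(s)k'N_W$. We have $\pi_1(k')=0$ and $d(e,k')=O(|t-s|^\alpha)$, so $\log k'=O(|t-s|^{2\alpha})$. Hence the curve $t\mapsto\gamma(t)N_W$ in the manifold $N/N_W$ is H\"older of exponent $2\alpha>1$ in smooth charts. It is therefore constant.
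\end{proof}

\begin{lemma}\label{shear}
Let $f:N\to N$ be Lipschitz.

\noindent(1) Suppose $f(g)=g\exp(w(g))$, where $w$ takes values in a subspace $E\subset V_1$ with $[E,E]=0$. Then $w$ takes values in $Z_1$.

\noindent(2) Suppose $f(g)=gb$ for a fixed $b\in N$. Then $\pi_1(b)\in Z_1$.
\end{lemma}

\begin{proof}
Let $a\in V_1$ and $g_s=g\exp(sa)$. The second layer component of $\log(f(g)^{-1}f(g_s))$ is $O(s^2)$ since $f$ is Lipschitz. By the Baker--Campbell--Hausdorff formula, it equals $\frac s2[a,w(g)+w(g_s)]$ in case (1) and $s[a,\pi_1(b)]$ in case (2). Divide by $s$ and let $s\to0$. We find that $w(g)$, respectively $\pi_1(b)$, commutes with $V_1$. It is then central, as $V_1$ generates $\n$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thC}}

We use induction on the rank. There is nothing to prove for the trivial group. Let $N$ be nontrivial and let $(f_t)$ be an $\alpha$-isotopy of $N$.

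Suppose first that $Z_1\ne0$. Every graded automorphism preserves $Z_1$. So by Lemma \ref{descent} the maps $f_t$ induce an $\alpha$-isotopy of $N/\exp(Z_1)$. This group has smaller rank. Its first layer contains no nonzero central vector, because $Z_1\cap[\n,\n]=0$. By induction the induced isotopy is constant, which is the assertion.

Now suppose $Z_1=0$, and let $W$ and $x$ be as in Lemma \ref{affine}.

\smallskip
\noindent\emph{Claim. An $\alpha$-isotopy $(h_t)$ with $x\circ h_t=x$ for all $t$ is constant.}
\smallskip

By Lemma \ref{curve}, applied to the curves $t\mapsto h_t(g)$, each $h_t$ maps every coset $gN_W$ into itself. It maps the coset onto itself since $h_t$ is bijective. For fixed $g$, the maps $k\mapsto g^{-1}h_t(gk)$ therefore form an $\alpha$-isotopy of $N_W$, a group of smaller rank. By induction $h_t(g)\in g\exp(E)$, where $E=\{w\in W:[w,W]=0\}$. Since $[E,E]=0$ and $Z_1=0$, Lemma \ref{shear}(1) gives $h_t=\mathrm{id}$. The Claim follows.

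Let $\ell_k$ be left translation by $k\in N$. By Lemma \ref{affine}, the $\alpha$-isotopy
$$h_t=f_t^{-1}\circ\ell_k^{-1}\circ f_t\circ\ell_k$$
satisfies $x\circ h_t=x$. So $h_t=\mathrm{id}$ by the Claim. Thus $f_t$ commutes with all left translations, that is, $f_t(g)=gf_t(e)$. Lemma \ref{shear}(2) gives $\pi_1(f_t(e))=0$, and hence $x\circ f_t=x$. Applying the Claim once more, we conclude that $f_t=\mathrm{id}$. \qed

\section{Quasiisometries}\label{s6}

In this Section we deduce the large scale results.

\subsection{Proof of Theorem \ref{thB} for $\epsilon>0$}\label{s6.1}

Fix $G,H,L,A$ and put $\alpha=\frac12+\epsilon$. Let $\Delta(n)$ be the supremum of $d(F_0(g),F_n(g))$ over all $g$ and all chains $F_0,\dots,F_n$ as in the theorem. Then $\Delta(n)\le An$.

Suppose $\Delta(n)/n^\alpha$ is unbounded. Choose $n_j\to\infty$ at which this ratio exceeds all its earlier values, and put $R_j=\Delta(n_j)$. Then $R_j\to\infty$ and
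\begin{equation}\label{record}
\Delta(k)\le(k/n_j)^\alpha R_j\qquad\text{for }0\le k\le n_j.
\end{equation}
After composing with left translations, we can choose chains $F^j_0,\dots,F^j_{n_j}$ with $F_0^j(e)=e$ and $d(e,F^j_{n_j}(e))\ge R_j/2$.

Form the asymptotic cones of $G$ and $H$ with scales $R_j$ and base point $e$. For $t\in[0,1]$, the maps $F^j_{\lfloor tn_j\rfloor}$ send $e$ to a point within $R_j$ of $e$. So they induce an $L$-biLipschitz embedding $\phi_t:\gr G\to\gr H$, which is onto by Subsection \ref{s2.1}. Applying (\ref{record}) to subchains gives $\sup d(\phi_s,\phi_t)\le|s-t|^\alpha$. Moreover $d(\phi_0(e),\phi_1(e))\ge1/2$. Hence $(\phi_0^{-1}\circ\phi_t)$ is a nonconstant $\alpha$-isotopy of $\gr G$. This contradicts Theorem \ref{thC}. \qed

\subsection{The Heisenberg groups}

Let $G$ be the Heisenberg group of dimension $2m+1$. If there is any quasiisometric embedding $G\to H$, then $\gr H\cong G$ by Subsection \ref{s2.1} and Theorem \ref{pansu}. So $H$ has step two, and $H\cong\gr H\cong G$. We may thus take $G=H=N$. After changing $L$ and $A$, we may also work with a Carnot metric.

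Let $\theta$ span $V_2^*$. We apply Section \ref{s4} with $k=m+1$ and $w=m+2$; here $\nu=2m+2$. The $(m+1)$-forms of weight at least $m+2$ are those divisible by $\theta$. Multiplication by the symplectic form $d\theta$ maps $\Lambda^{m-1}V_1^*$ onto $\Lambda^{m+1}V_1^*$. So every $\beta\in\Lambda^mV_1^*$ has its class in $\mathcal S$, and the corresponding forms $\beta_i$ are divisible by $\theta$.

\begin{lemma}\label{bump}
Every ball in $N$ contains the support of a nonzero closed smooth $(m+1)$-form of weight $m+2$.
\end{lemma}

\begin{proof}
By left invariance we may assume the ball is centered at $e$. Let $E\subset V_1$ be a Lagrangian subspace, and choose $\beta\in\Lambda^mV_1^*$ with $\beta|_E\ne0$. Let $\varphi\ge0$ be supported in the ball with $\varphi(e)>0$, and define $\eta$ by (\ref{eta}). The form $d\eta$ is closed, is supported in the ball and has weight $m+2$.

If $d\eta=0$, then $\eta$ has a compactly supported primitive, as $H^m_c(\R^{2m+1})=0$. Its integral over $\exp E$ would then vanish. But $\theta$ vanishes on $\exp E$, so this integral is $\int_{\exp E}\varphi\beta\ne0$.
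\end{proof}

Suppose $\Delta(n)/\sqrt n$ is unbounded. Choose $n_j$ such that $R_j=\Delta(n_j)$ satisfies $n_j/R_j^2\to0$, and choose normalized chains as in Subsection \ref{s6.1}. By precomposing with a Borel projection to a net containing $e$, we may assume that all the maps are Borel. Put
$$r_j=1/R_j,\qquad f^j_k=\delta_{r_j}\circ F^j_k\circ\delta_{R_j}.$$
For some $L'$ independent of $j$, these are $(L',r_j)$-maps, and consecutive ones are within distance $L'r_j$. After passing to a subsequence, $f^j_0$ and $f^j_{n_j}$ converge locally uniformly to biLipschitz homeomorphisms $f$ and $f'$, with $f(e)=e\ne f'(e)$.

Choose a ball $B$ centered at $e$ so small that $f^{-1}(B)\cap f'^{-1}(B)=\emptyset$. Let $\sigma$ be a form supported in $B$ as in Lemma \ref{bump}. Let $\beta\in\Lambda^mV_1^*$ and $\varphi\in C_c^\infty(N)$ be arbitrary. For fixed $s\in(0,1]$ and large $j$, parts (1) and (2) of Proposition \ref{quad} give
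$$|J_s(f^j_0)-J_s(f^j_{n_j})|\le 2Cs^2+Cn_jr_j^2.$$
Let $j\to\infty$, using Lemma \ref{smooth}(1), and then let $s\to0$. We obtain $J(f)=J(f')$.

Since $\beta$ and $\varphi$ are arbitrary, $f_P^*\sigma=(f')_P^*\sigma$ a.e. But the left side is nonzero on a subset of $f^{-1}(B)$ of positive measure, while the right side vanishes on $f^{-1}(B)$. This contradiction finishes the proof of Theorem \ref{thB}. \qed

\subsection{Proof of Theorem \ref{thA}}

Let $\Phi:\gr G\to\gr H$ be an $L$-biLipschitz homeomorphism. In each of these two groups, the abelian factor is $\exp(Z_1)$. By Lemma \ref{descent}, $\Phi$ descends to the quotients by these factors, and Theorem \ref{kmx} applies to the induced map. So $p=q$, and there is a permutation $\tau$ of $\{1,\dots,p\}$ such that $\Phi_{\tau(i)}$ depends only on the $i$-th coordinate. The resulting map $\gr G_i\to\gr H_{\tau(i)}$ is an $L$-biLipschitz homeomorphism, since distances in a factor are distances between fibers of the projection to that factor.

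Put $\epsilon_0=1/(8L)$. We claim that there is $R_0=R_0(G,H,L,A)$ with the following property. For every $(L,A)$-quasiisometry $F$, every $g\in G$ and every $R\ge R_0$, there is a permutation $\tau$ such that
\begin{equation}\label{coarse}
L^{-1}d(a_i,b_i)-\epsilon_0R\le d\big(F_{\tau(i)}(a),F_{\tau(i)}(b)\big)\le L\,d(a_i,b_i)+\epsilon_0R
\end{equation}
for all $i\ge1$ and all $a,b$ in the closed ball $B(g,R)$. Indeed, a sequence of counterexamples with $R\to\infty$ would induce a map $\Phi$ of asymptotic cones contradicting the previous paragraph.

Fix $F$. Suppose $\tau$ works for $(g,R)$ and $\tau'$ works for $(g',R')$, where $B(g,R/2)\subset B(g',R')$ and $R'\le2R$. Suppose $\tau(i)=\tau'(i')$ with $i\ne i'$. Take $a=g$, and take $b$ at distance $R/2$ from $a$ and differing from $a$ only in the $i$-th coordinate. The two instances of (\ref{coarse}) give $R/(2L)-\epsilon_0R\le2\epsilon_0R$, which is false. Hence $\tau=\tau'$. As $G\times[R_0,\infty)$ is connected, $\tau$ does not depend on $(g,R)$. We reorder the factors so that $\tau=\mathrm{id}$. Passing to a cone in (\ref{coarse}) shows that $\gr G_i$ and $\gr H_i$ are homeomorphic, so $\dim G_i=\dim H_i$.

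Fix $i\ge1$, and let $Y$ be the product of the factors $G_j$ with $0\le j\le p$, $j\ne i$. For $y\in Y$ define $F^y:G_i\to H_i$ by $F^y(g_i)=F_i(g_i,y)$. Taking $R=d(g_i,g_i')$ in (\ref{coarse}) gives
$$d(F^y(g_i),F^y(g_i'))\ge\frac{d(g_i,g_i')}{2L}\qquad\text{whenever } d(g_i,g_i')\ge R_0.$$
So the maps $F^y$ are quasiisometric embeddings with constants depending only on $G,H,L,A$. Also $\sup d(F^y,F^{y'})\le L+A$ when $d(y,y')\le1$.

Put $f_i=F^e$, which is a quasiisometry by Subsection \ref{s2.1}. Given $y\in Y$, divide a geodesic from $e$ to $y$ into at most $1+d(e,y)$ pieces of length at most $1$. Theorem \ref{thB}, applied to the resulting chain, gives
$$\sup_{g_i}d\big(F_i(g_i,y),f_i(g_i)\big)\le C\,(1+d(e,y))^{\frac12+\epsilon},$$
with $\epsilon=0$ allowed when $G_i$ is a Heisenberg group. \qed

\subsection{Proof of Corollary \ref{cor}}

Write $F=(F_G,F_X)$. The asymptotic cones of $G$ are homeomorphic to Euclidean space. Hence the theorem of Kapovich, Kleiner and Leeb \cite[Theorem B]{KKL} provides a quasiisometry $h$ of $X$ such that $d(F_X(g,x),h(x))$ is bounded. It follows that the maps $F_G(\cdot,x):G\to G$ are quasiisometric embeddings with uniform constants. Put $f=F_G(\cdot,x_0)$, and apply Theorem \ref{thB} along a geodesic from $x_0$ to $x$ as above. \qed

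\end{document}
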